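# The macroscopic equation of state of a turbulent vector torsion field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milton proposed gravitational equations with a vector torsion field, and suggested that turbulence in this field might account for dark matter and dark energy. We find exactly which spacetimes such turbulence can produce on large scales. A smooth metric $g$ is a limit of solutions if and only if its dark stress-energy tensor $T$ makes $T-\frac16 g\operatorname{tr}T$ positive semidefinite. The solutions we construct satisfy the full nonlinear equations, with a $C^2$ metric and a continuous torsion vector that may cross the light cone. It follows that torsion can replace collisionless dark matter to any desired accuracy. It cannot give a ratio of pressure to mass density strictly between $-5/3$ and $-1/3$, as dark energy requires. In this class of solutions the evolution is not determined by the initial data, even for flat space.

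## 1. Introduction

Most of the gravitating content of the universe is attributed to dark matter and dark energy, and it is natural to ask whether either is a property of spacetime itself. The cosmological problem is reviewed by Peebles and Ratra [1], and gravity with torsion by Hehl, von der Heyde, Kerlick and Nester [2]. We set the speed of light to $1$, use the signature $(+++-)$ with $x^4=t$, and sum over repeated tensor indices.

Milton [3] introduced a particularly simple model, in which the torsion reduces to a single vector field $N$. He called a region subluminal, luminal or superluminal according as $N$ is timelike, null or spacelike, and he found several families of special solutions. His homogeneous universe has pressure $p$ and mass density $\mu$ in the ratio $-1/3$, which disagrees with observation. He suggested that a turbulent mixture of the three kinds of region might move the ratio to $-0.8$, and might also supply the missing mass in galaxies. The determination of the macroscopic equation of state was left to future simulations, and to our knowledge it has remained open.

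Here we determine it exactly, with no symmetry assumption and no weak field approximation. Our conclusions are:

- The macroscopic metrics are precisely those that satisfy one algebraic inequality on the curvature.
- The attainable isotropic states are precisely those with $\mu+3p\ge0$ and $5\mu+3p\ge0$. The ratio $-0.8$ is excluded.
- Collisionless dark matter can be replaced by torsion, with the visible matter still obeying its own equations of motion.
- A continuous torsion field can grow out of exactly flat, torsion-free space.

That small-scale structure restricts the large-scale metric goes back to Burnett [4]. Green and Wald [5] showed that, for matter obeying the weak energy condition, metric fluctuations contribute only a traceless effective stress with nonnegative energy. Later developments are surveyed by Huneau and Luk [6]. Torsion violates the weak energy condition, but our proof that the inequality is necessary adapts their idea. Mondino, Ryborz and Sämann [7] recently proved that the strong energy condition survives uniform limits of smooth, uniformly globally hyperbolic metrics.

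Our main contribution is the converse, that every metric allowed by the inequality is attained. We use convex integration, which is due to Nash [8] and Gromov [9]. The closest precedents are the continuous Euler flows of De Lellis and Székelyhidi [10], and the theorem of Daneri and Székelyhidi [11] that positive definite Reynolds stresses can be realized. Those works concern a nonrelativistic fluid in a fixed geometry. Here the metric is unknown, and the source has no rest frame where $N$ becomes null. The key step is to build the oscillations from null rotations, which treat all three kinds of region alike.

## 2. The field equations and their macroscopic limits

Let $\Omega$ be an open subset of $\mathbb R^4$. By a metric we mean a Lorentzian metric with $g^{44}<0$. Inner products $\langle\cdot,\cdot\rangle$ and traces are taken with the metric, while $|\cdot|$ is the Euclidean norm of the coordinate components. We regard $N$ as a covector and write $[N]=N\otimes N$. For a symmetric tensor, $M\ge0$ means that $M(X,X)\ge0$ for all vectors $X$, of any causal type, and $M>0$ means that $M$ is positive definite.

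Milton's equations are

$$
G-\kappa T'=2[N]+\langle N,N\rangle g, \tag{2.1}
$$

where $G$ is the usual Einstein tensor and $T'$ describes ordinary matter. Until Section 8, $T'$ is a given smooth function of $x$ and $g(x)$. This includes empty space, $T'=0$, and a cosmological constant, $\kappa T'=-\Lambda g$.

For any metric define the dark stress-energy tensor $T=G/\kappa-T'$, and set

$$
M[g]=\tfrac{\kappa}{2}\left(T-\tfrac16 g\operatorname{tr}T\right)=\tfrac12\left(S-\tfrac13 g\operatorname{tr}S\right),\qquad S=\operatorname{Ric}-\kappa\left(T'-\tfrac12 g\operatorname{tr}T'\right). \tag{2.2}
$$

Taking a trace shows that (2.1) is equivalent to

$$
M[g]=[N]. \tag{2.3}
$$

A *solution* will mean a $C^2$ metric and a continuous $N$ satisfying (2.3) at every point. No derivative of $N$ enters this equation. We prove two statements about a smooth metric $g$ on $\Omega$.

**(A)** *Suppose $M[g]>0$. For every positive continuous function $\varepsilon(x)$ there is a solution $(\tilde g,N)$ on all of $\Omega$, with $N$ nowhere zero, such that*

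$$
|\tilde g-g|+|\partial\tilde g-\partial g|+\big|\langle N,N\rangle-\operatorname{tr}M[g]\big|\le\varepsilon,\qquad |\partial^2\tilde g-\partial^2 g|+|N|^2\le K\,|M[g]|. \tag{2.4}
$$

*The function $K(x)$ does not depend on $\varepsilon$. It is bounded on any set where $g(x)$ stays in a compact set of admissible matrices and the ratio of the largest to the smallest eigenvalue of the matrix $M[g]$ stays bounded.*

**(B)** *The following are equivalent:*

1. *$M[g]\ge0$ throughout $\Omega$.*
2. *On every open set with compact closure in $\Omega$, there are solutions whose metrics converge uniformly to $g$, together with their first derivatives.*
3. *Near every point, $g$ is a uniform limit of metrics of solutions whose first derivatives are bounded in $L^q$ for some $q>2$.*

Condition 3 allows arbitrarily large fluctuations of the torsion and the curvature. Condition 2 ensures that geodesics converge. Clearly 2 implies 3. Sections 3–5 prove (A) and that 1 implies 2, and Section 6 proves that 3 implies 1.

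Below, "as small as we please" means smaller than any prescribed positive continuous function on $\Omega$.

## 3. Oscillations along an arbitrary direction field

Let $\xi(x)$ be a smooth covector field. Let $D(x,z)$, $0\le z\le1$, be a smooth family of symmetric tensors with $\int_0^1D\,dz=0$. We will find a smooth function $Z:\Omega\to[0,1]$ and a smooth symmetric tensor $h$ such that

$$
|h|+|\partial h|+\big|\partial^2h+4\,\xi\otimes\xi\otimes D(x,Z(x))\big|\quad\text{is as small as we please.} \tag{3.1}
$$

If $\xi$ were a gradient this would be a standard corrugation. In our application it need not even be proportional to one, so we must combine waves with different phases.

Choose a locally finite family of smooth functions $\varphi_j$ with compact supports, such that $\sum_j\varphi_j^2=1$ and at most five supports contain any one point. The supports can be taken so small that, on the $j$th, $\xi$ is as close as we please to a constant covector $\xi_j$.

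Let $\Phi$ be the standard normal distribution function, and let $G_j$ be smooth functions of period $1$ that approximate $\Phi^{-1}$ in $L^1(0,1)$. Put

$$
H(x,\theta)=D\Big(x,\Phi\Big(\sum_j\varphi_j(x)G_j(\theta_j)\Big)\Big). \tag{3.2}
$$

For the moment regard the $\theta_j$ as independent and uniformly distributed on $(0,1)$. If each $G_j$ were exactly $\Phi^{-1}$, the sum in (3.2) would be a standard normal variable, because $\sum_j\varphi_j^2=1$. The second argument of $D$ would then be uniform, and the mean $\mathbb EH$ would vanish. Since $D$ is Lipschitz in $z$, locally uniformly in $x$, we can choose the $G_j$ to make $\mathbb EH$ as small as we please.

Let $\mathbb E_j$ denote the average over all $\theta_i$ with $i>j$, and put $H_j=\mathbb E_jH-\mathbb E_{j-1}H$. Then $H_j$ depends only on $x,\theta_1,\dots,\theta_j$, has zero mean in $\theta_j$, and vanishes outside the support of $\varphi_j$. Also

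$$
|H_j|\le2\max_z|D|,\qquad \sum_jH_j=H-\mathbb EH. \tag{3.3}
$$

Let $\widehat H_j$ be the periodic solution of $\partial_{\theta_j}^2\widehat H_j=H_j$ with zero mean in $\theta_j$. Now set

$$
\theta_j(x)=\lambda_j\,\xi_j\cdot x,\qquad h_j=-4\lambda_j^{-2}\,\widehat H_j\big(x,\theta_1(x),\dots,\theta_j(x)\big). \tag{3.4}
$$

With $\lambda_1,\dots,\lambda_{j-1}$ fixed, each of $h_j$, $\partial h_j$ and $\partial^2h_j+4\xi_j\otimes\xi_j\otimes H_j$ has compact support and is $O(1/\lambda_j)$. Choose the $\lambda_j$ in succession so that the sum of all these errors is as small as we please.

Take $h=\sum_jh_j$ and $Z=\Phi\big(\sum_j\varphi_jG_j(\theta_j(x))\big)$. By (3.3), replacing each $\xi_j$ by $\xi$ makes an error as small as we please, since at most five terms are present at any point. This proves (3.1).

Suppose now that

$$
\langle\xi,\xi\rangle=1,\qquad \operatorname{tr}D=0,\qquad D_{jk}\xi^k=0. \tag{3.5}
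$$

The second derivatives of the metric enter the Ricci tensor through

$$
\tfrac12g^{mn}\left(g_{nk,mj}+g_{nj,mk}-g_{jk,mn}-g_{mn,jk}\right).
$$

Adding $-4\xi_m\xi_nD_{jk}$ to $g_{jk,mn}$ therefore adds $2D$ to the Ricci tensor, and adds $D$ to $M$. Since $M[g]$ is a continuous function of $x$, $g$, $\partial g$ and $\partial^2g$, we conclude that

$$
M[g+h]-M[g]-D(x,Z(x))\quad\text{is as small as we please.} \tag{3.6}
$$

If the mean of $D$ is small rather than zero, we subtract it first. This preserves (3.5) and adds only that mean to the error in (3.6).

## 4. Null frames and a single corrugation

Applying the Gram–Schmidt process to $dt,dx^1,dx^2,dx^3$ gives an orthonormal coframe that depends smoothly on the matrix $g$. From it form covectors $\mathbf k,\mathbf l,\mathbf e_1,\mathbf e_2$ whose only nonzero inner products are $\langle\mathbf k,\mathbf l\rangle=-1$ and $\langle\mathbf e_1,\mathbf e_1\rangle=\langle\mathbf e_2,\mathbf e_2\rangle=1$. For $y,f\in\mathbb R^2$ and a symmetric $2\times2$ matrix $C$, define

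$$
\begin{gathered}
\mathbf k_y=\mathbf k+y_i\mathbf e_i+\tfrac12|y|^2\mathbf l,\qquad \mathbf f_y=f_i\mathbf e_i+(f\cdot y)\mathbf l,\\
C_y=C_{ij}(\mathbf e_i+y_i\mathbf l)\otimes(\mathbf e_j+y_j\mathbf l).
\end{gathered} \tag{4.1}
$$

The same notation as $\mathbf f_y$ is used for other vectors in $\mathbb R^2$. If $f$ is a unit vector and $f^\perp$ is its rotation by a right angle, then $\mathbf k_y,\mathbf l,\mathbf f_y,\mathbf f^\perp_y$ have the same inner products as the original frame. Changing $y$ is a null rotation.

Every $M>0$ can be written in exactly one way as

$$
M=a^2\left\{[\mathbf k_y+\zeta\mathbf l]+C_{y+s}+\tau[\mathbf l]\right\},\qquad \zeta=\tfrac12(C_{11}+C_{22}-\sigma), \tag{4.2}
$$

with $a>0$, $\sigma\in\mathbb R$, $y,s\in\mathbb R^2$, $C>0$ and $\tau>0$. This is a block Cholesky factorization. The $\mathbf k$ row of $M$ fixes $a$, $y$ and $\zeta$. The remainder is positive definite on the span of $\mathbf e_1,\mathbf e_2,\mathbf l$, and fixes $C$, $s$ and $\tau$ in turn.

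We call $(a,\sigma,y,s,C,\tau)$ the *state* of the metric at a point. It depends smoothly on $(g,M)$, and $\operatorname{tr}M=a^2\sigma$. Multiplying $M$ by a positive number changes only $a$. To reach (2.3) we must drive $C$ and $\tau$ to zero.

Let $M[g]>0$, and let $f(x)$ be a smooth unit vector in $\mathbb R^2$. Write

$$
C=c\,f\otimes f+w\otimes w,\qquad c=\frac1{f\cdot C^{-1}f},\qquad w=\frac{Cf^\perp}{\sqrt{f^\perp\cdot Cf^\perp}}, \tag{4.3}
$$

and define

$$
b=f\cdot s,\qquad \omega=2|b|+\sqrt c+2\sqrt{\tau/c}. \tag{4.4}
$$

The number $\omega$ will bound the amplitude of the corrugation. We have $M=a^2\{B+[\mathbf w_{y+s}]\}$, where

$$
B=[\mathbf k_y+\zeta\mathbf l]+c[\mathbf f_y+b\mathbf l]+\tau[\mathbf l]. \tag{4.5}
$$

Take a small smooth function $\delta(x)$ with $0<\delta<c$, and put $\nu=c-\delta$ and $\zeta'=\zeta-\nu/2$. For real $Y$ define

$$
\begin{aligned}
B(Y)&=[\mathbf k_{y+Yf}+\zeta'\mathbf l]+\delta[\mathbf f_{y+Yf}]+\delta^2[\mathbf l]\\
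&=[\mathbf k_y+Y\mathbf f_y+(\tfrac12Y^2+\zeta')\mathbf l]+\delta[\mathbf f_y+Y\mathbf l]+\delta^2[\mathbf l].
\end{aligned} \tag{4.6}
$$

Both $B$ and $B(Y)$ have trace $c-2\zeta$, and both annihilate the unit spacelike covector $\xi=\mathbf f_y^\perp$. Hence $a^2(B(Y)-B)$ satisfies (3.5) for every $Y$.

Comparing the six components along $\mathbf k_y,\mathbf f_y,\mathbf l$ shows that $B(Y)$ has mean $B$ provided

$$
\mathbb EY=0,\qquad \mathbb EY^2=\nu,\qquad \mathbb EY^3=2cb,\qquad \mathbb EY^4=\nu^2+4(cb^2+\tau-\delta c). \tag{4.7}
$$

Three values of $Y$ suffice to produce these moments. Set

$$
\alpha=\frac{2cb}{\nu},\qquad \rho=\nu+\frac{4(cb^2+\tau-\delta c)}{\nu}-\alpha^2 .
$$

At $\delta=0$ we have $\alpha=2b$ and $\rho=c+4\tau/c$, so $\rho>\nu$ when $\delta$ is small. Let $Y_-<0<Y_+$ be the roots of $Y^2-\alpha Y-\rho=0$, and give them the probabilities

$$
\pi_\pm=\frac{\nu}{Y_\pm(Y_\pm-Y_\mp)}>0,\qquad \pi_++\pi_-=\frac\nu\rho<1. \tag{4.8}
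$$

The remaining probability goes to $Y=0$. The first two moments in (4.7) follow directly from (4.8). The other two follow because $Y^3=\alpha Y^2+\rho Y$ at all three values. Moreover $|Y_\pm|\le|\alpha|+\sqrt\rho\le2\omega$ for small $\delta$.

Let $Y(x,z)$ take the values $Y_-,0,Y_+$ on consecutive intervals in $z$ whose lengths are these probabilities. Smooth the two jumps monotonically, over a width that is a small smooth function of $x$. Then

$$
D(x,z)=a^2\big(B(Y(x,z))-B\big)
$$

is smooth, satisfies (3.5), and has a mean as small as we please. So Section 3 applies. By (3.6), $M[g+h]$ is as close as we please to $a^2\{B(Y)+[\mathbf w_{y+s}]\}$, where $Y=Y(x,Z(x))$. That tensor is positive definite, and comparison with (4.2) gives its state:

$$
\begin{gathered}
a'=a,\qquad \sigma'=\sigma,\qquad y'=y+Yf,\qquad C'=\delta f\otimes f+w\otimes w,\qquad \tau'=\delta^2,\\
f\cdot s'=0,\qquad w\cdot s'=w\cdot(s-Yf).
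\end{gathered} \tag{4.9}
$$

Since $Y$ ranges over a compact interval, the state of $g+h$ is as close as we please to (4.9).

Finally, $\delta\le c\le\omega^2$, $|b|\le\omega$ and $\tau\le\omega^4$. Thus $B$ and $B(Y)$ both differ from $[\mathbf k_y+\zeta\mathbf l]$ by $O(\omega)$, and (3.1) bounds $\partial^2h$. We have shown the following.

*For every sufficiently small $\delta(x)$ there is a smooth metric $g+h$ with $M[g+h]>0$, such that $h$, $\partial h$ and the deviation of its state from (4.9) are as small as we please, while*

$$
|Y|\le2\omega,\qquad |\partial^2h|\le K_1a^2\omega. \tag{4.10}
$$

*Here $K_1$ depends only on bounds for the frame, $y$, $\zeta$ and $\omega$.*

No condition has been placed on the sign of $\sigma$. This is why the construction works across the light cone.

## 5. Solutions with subluminal, luminal and superluminal regions

We now repeat the corrugation, starting from $g_0=g$ with $M[g]>0$. A subscript $n$ refers to the metric $g_n$, and to the step from $g_n$ to $g_{n+1}$.

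The first step uses $f_0=(1,0)$ and a value of $\delta_0$ that is small compared with both $1$ and $|w|^2$. By (4.9), $C_1$ is then close to $w\otimes w$. So the following properties hold for $n=1$:

- $C_n$ has distinct eigenvalues $c_n>d_n$, with a smooth unit eigenvector $f_n$ belonging to $c_n$.
- $d_n\le4^{-n}$ and $\tau_n<c_n^2$.

The sign of $f_1$ is fixed by requiring $f_1\cdot w>0$.

Given these properties, corrugate along $f_n$, taking $\delta_n<\min(d_n/2,4^{-n-2})$ and small enough for Section 4. In this case $c=c_n$ and $w=\sqrt{d_n}\,f_n^\perp$, so (4.9) gives

$$
C'=\delta_nf_n\otimes f_n+d_nf_n^\perp\otimes f_n^\perp,\qquad s'=(f_n^\perp\cdot s_n)f_n^\perp,\qquad \tau'=\delta_n^2. \tag{5.1}
$$

If the errors are small enough, the two properties hold again at $n+1$, with $f_{n+1}$ as close as we please to $f_n^\perp$. We can also arrange that

$$
c_{n+1}\le2d_n,\qquad |f_{n+1}^\perp\cdot s_{n+1}|\le2^{-n},\qquad |s_{n+1}|\le|f_n^\perp\cdot s_n|+2^{-n}. \tag{5.2}
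$$

Thus two successive steps remove both components of $s$. For $n\ge3$, (5.2) gives $|s_n|\le6\cdot2^{-n}$ and $c_n\le8\cdot4^{-n}$. Since $\tau_n<c_n^2$, (4.4) yields

$$
\omega_n\le2|s_n|+3\sqrt{c_n}\le21\cdot2^{-n}\qquad(n\ge3). \tag{5.3}
$$

The first three amplitudes are bounded by a continuous function of the initial $(s,C,\tau)$. For $\omega_0$ this follows from (4.4). For $\omega_1$ and $\omega_2$ it follows from the first inequality in (5.3), which holds for all $n\ge1$, together with the bounds

$$
|s_1|\le1+\frac{|w|(|s|+2\omega_0)}{\sqrt{C_{22}}},\quad c_1\le C_{11}+C_{22}+1,\quad |s_2|\le|s_1|+1,\quad c_2\le\tfrac12, \tag{5.4}
$$

which come from (4.9) and (5.2). In (5.4), $s$, $C$ and $w$ have their initial values.

At step $n$ we further require that the changes in $g$, $\partial g$, $\log a$, $\sigma$ and $a^2\sigma$, and the error in $y$, total at most $2^{-n-1}\varepsilon_*(x)$. Here $\varepsilon_*$ is the least of $1$, $\varepsilon$, and half the distance from $g(x)$ to the complement of the set of admissible matrices.

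Then $a_n$ stays within a factor $e$ of $a_0$, and by (4.10) the increments of $y_n$ are at most $2\omega_n+2^{-n}$. Hence the frames, $y_n$, $\zeta_n$ and $\omega_n$ are bounded independently of $n$. Now (4.10), (5.3) and (5.4) give

$$
|\partial^2(g_{n+1}-g_n)|\le K_2\,a_0^2\,2^{-n}. \tag{5.5}
$$

The factor $K_2$ is bounded whenever $g(x)$ and the initial $(\sigma,y,s,C,\tau)$ stay in compact sets.

Consequently $g_n$ converges locally in $C^2$ to a metric $\tilde g$. Also $a_n$, $\sigma_n$ and $y_n$ converge locally uniformly, while $C_n$, $s_n$ and $\tau_n$ tend to zero. Passing to the limit in (4.2), we get

$$
M[\tilde g]=[N],\qquad N=a_\infty\left(\mathbf k_{y_\infty}-\tfrac12\sigma_\infty\mathbf l\right),\qquad \langle N,N\rangle=a_\infty^2\sigma_\infty . \tag{5.6}
$$

The field $N$ is continuous, and it is nowhere zero because $a_\infty>0$. The estimates (2.4) follow from (5.5) and (5.6), since $a_0^2$ is a frame component of $M[g]$ and the other state variables depend only on $g$ and $M/|M|$. This proves (A).

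By (2.4), the solution is subluminal where $\operatorname{tr}M[g]<-\varepsilon$ and superluminal where $\operatorname{tr}M[g]>\varepsilon$. If $\Omega$ is connected and both cases occur, $N$ passes continuously through the light cone without vanishing.

Next suppose only that $M[g]\ge0$. For a function $F(t)$, the conformal transformation law of the Ricci tensor gives

$$
M[e^{-2F}g]=M[g]+F''\,\Pi+F'\left(\nabla^2t-\tfrac12g\,\Box t\right)+F'^2[dt]+O(|F|), \tag{5.7}
$$

where $\Pi=[dt]-\frac12g^{44}g$ and the last term comes only from $T'$. In an orthonormal coframe whose time leg is parallel to $dt$, $\Pi$ is $\frac12|g^{44}|$ times the identity matrix. So $\Pi>0$.

On a set with compact closure take $F=\eta e^{Lt}$, with $L$ large and fixed. Then $M[e^{-2F}g]>0$ for all small $\eta>0$. Applying (A) to this metric, and letting $\eta$ and $\varepsilon$ tend to zero, shows that 1 implies 2 in (B).

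## 6. The bound on macroscopic metrics

We use two standard results of compensated compactness.

- (Murat [12].) A sequence bounded in $L^1_{\rm loc}$ and in $W^{-1,q}_{\rm loc}$, with $q>2$, is precompact in $H^{-1}_{\rm loc}$.
- (Tartar [13].) Suppose $V_n\to0$ weakly in $L^2_{\rm loc}$ and $\partial_i(L^i(x)V_n)\to0$ in $H^{-1}_{\rm loc}$, where the matrices $L^i$ are continuous. Let $\mathcal Q(x,V)$ be a quadratic form in $V$ with continuous coefficients. Suppose it is nonpositive whenever $\xi_iL^i(x)V=0$ for some real $\xi\ne0$. Then $\limsup\int\psi\,\mathcal Q(x,V_n)\le0$ for every test function $\psi\ge0$.

Let $g_n=g+h_n$ now denote the solutions in condition 3, and write $M_n=M[g_n]\ge0$. Let $\Delta_n$ be the difference between the Levi-Civita connections of $g_n$ and $g$. It tends to zero weakly in $L^q$. Omitting the subscript $n$ on $\Delta$, we have

$$
\operatorname{Ric}[g_n]_{jk}-\operatorname{Ric}[g]_{jk}=\nabla_i\Delta^i_{jk}-\nabla_k\Delta^i_{ji}+Q_{jk},\qquad Q_{jk}=\Delta^i_{ri}\Delta^r_{jk}-\Delta^i_{rk}\Delta^r_{ji}. \tag{6.1}
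$$

We first bound the curvature. For a smooth unit timelike vector $u$, the tensor $P^{jk}=g^{jk}+4u^ju^k$ is positive definite and satisfies $P^{jk}g_{jk}=0$. From (2.2), $S_n=2(M_n-g_n\operatorname{tr}_{g_n}M_n)$. Since $M_n\ge0$ and $g_n\to g$ uniformly, for large $n$ the contraction $P^{jk}(S_n)_{jk}$ is locally bounded below by a positive constant times $|M_n|$. Its integral against a test function is bounded, by (6.1). So $M_n$ and $\operatorname{Ric}[g_n]$ are bounded in $L^1_{\rm loc}$.

This has two consequences. First, Murat's lemma shows that the derivative terms in (6.1) together tend to zero in $H^{-1}_{\rm loc}$. Second, we may replace $g_n$ by $g$ in the algebraic factors of (2.2), so that

$$
M_n-M[g]-\tfrac12\left(Q-\tfrac13g\operatorname{tr}Q\right)\to0\quad\text{as distributions.} \tag{6.2}
$$

Apply Tartar's theorem to $V_n=\partial h_n$. Up to terms tending to zero in $L^2$, $\Delta_n$ is a fixed linear function of $V_n$. The differential constraints are that $V_n$ is a gradient and that the derivative terms in (6.1) tend to zero. We must therefore evaluate $Q$ when $V=\xi\otimes W$, with $W$ symmetric and

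$$
\begin{gathered}
\Delta_{ijk}=\tfrac12(\xi_jW_{ik}+\xi_kW_{ij}-\xi_iW_{jk}),\\
\langle\xi,\xi\rangle W=\xi\otimes\chi+\chi\otimes\xi,\qquad \chi=W\xi-\tfrac12\xi\operatorname{tr}W.
\end{gathered} \tag{6.3}
$$

If $\xi$ is not null, then $W=\xi\otimes\beta+\beta\otimes\xi$ for some $\beta$. So $\Delta^i_{jk}=\beta^i\xi_j\xi_k$, and $Q=0$.

If $\xi$ is null, then $\chi=0$, and substitution gives

$$
Q=-\tfrac14\left(\operatorname{tr}W^2-\tfrac12(\operatorname{tr}W)^2\right)[\xi]. \tag{6.4}
$$

As a linear map, $W$ then preserves both the line through $\xi$ and its orthogonal space $\xi^\perp$. Its diagonal blocks are $\frac12\operatorname{tr}W$, $W_\perp$ and $\frac12\operatorname{tr}W$, where $W_\perp$ is symmetric on the Euclidean plane $\xi^\perp/\xi$. The bracket in (6.4) thus equals $\operatorname{tr}W_\perp^2\ge0$.

In both cases $Q\le0$ and $\operatorname{tr}Q=0$. Tartar's theorem and (6.2) now give, for every constant vector $X$ and every test function $\psi\ge0$,

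$$
0\le\limsup\int\psi\,M_n(X,X)\le\int\psi\,M[g](X,X). \tag{6.5}
$$

Hence $M[g]\ge0$, and the proof of (B) is complete.

## 7. Torsion growing out of empty space

Take $T'=0$, and let $g^0$ be the Minkowski metric. Let $F(t)$ be the smooth function with $F=0$ for $t\le0$ and $F''=e^{-1/t}$ for $t>0$. By (5.7),

$$
M[e^{-2F}g^0]=\left(\tfrac12F''+F'^2\right)[dt]+\tfrac12F''\sum_{i=1}^3[dx^i]. \tag{7.1}
$$

This is positive definite for $t>0$. Since $0\le F'\le tF''$, the ratio of its eigenvalues tends to $1$ as $t\to0$.

Apply (A) on $t>0$ with $\varepsilon=F''$. By (2.4), $N$ tends to zero uniformly as $t\to0$, and so does $\tilde g-g^0$ together with its first two derivatives. The solution therefore joins onto flat space.

*There is a solution on all of $\mathbb R^4$ that is exactly Minkowski space for $t\le0$ and has $N\ne0$ at every point with $t>0$.*

The same argument applies for a short time in any relatively compact region of a smooth vacuum spacetime, because the right side of (5.7) is then $F''(\Pi+O(t))$. So continuity of the torsion, which removes the abrupt sign changes noted in [3], does not make the evolution unique.

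## 8. Consequences for dark matter and dark energy

Suppose the dark tensor $T$ is diagonal in an orthonormal frame, with mass density $\mu$ and principal pressures $p_1,p_2,p_3$ whose mean is $\bar p$. Then $M$ is diagonal too, and $M\ge0$ becomes

$$
5\mu+3\bar p\ge0,\qquad \mu+6p_i-3\bar p\ge0\quad(i=1,2,3). \tag{8.1}
$$

By (B), these inequalities are the complete macroscopic equation of state.

### 8.1 Dark energy

For an isotropic state, (8.1) reads

$$
\mu+3p\ge0,\qquad 5\mu+3p\ge0. \tag{8.2}
$$

Thus $p/\mu\ge-1/3$ when $\mu>0$, and $p/\mu\le-5/3$ when $\mu<0$. Every such ratio is attained: apply (B) to a flat or open Robertson–Walker metric with that ratio. *The excluded ratios are exactly those with $-5/3<p/\mu<-1/3$*, and they include both $-0.8$ and $-1$.

This shows why the mechanism suggested in [3] fails. Superluminal regions do lower the mean mass density. However, in their rest frame each unit of negative mass brings $5/3$ units of positive mean pressure, and this moves the ratio the wrong way.

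If the macroscopic metric is Robertson–Walker with scale factor $A$, and the ordinary matter has $\mu'+3p'\ge0$, then

$$
\ddot A/A=-\tfrac\kappa6(\mu+3p+\mu'+3p')\le0. \tag{8.3}
$$

Accelerated expansion is therefore impossible without a further ingredient, such as $\Lambda$.

When $T'=0$, every solution satisfies $\operatorname{Ric}(u,u)=2\langle N,u\rangle^2+2\langle N,N\rangle\ge0$ for unit timelike $u$. So for smooth, uniformly globally hyperbolic solutions with a globally hyperbolic limit, the theorem of [7] gives $\ddot A\le0$ even without a bound on derivatives.

### 8.2 Dark matter

Dust, or a gas of massive collisionless particles, has $p_i\ge0$ and $\mu>3\bar p$ wherever its density is positive. The inequalities (8.1) are then strict and (A) applies. The approximating solutions have locally uniformly bounded curvature. For small $\varepsilon$ they are entirely subluminal, with $\langle N,N\rangle$ close to $-\kappa(\mu-3\bar p)/6$.

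The Einstein–de Sitter universe is therefore a limit of solutions containing no matter at all. So is the halo

$$
ds^2=(1+2v^2)\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)-r^{2v^2}dt^2,\qquad r>0,\quad 0<v<1, \tag{8.4}
$$

which is one of Einstein's clusters [14]. It has

$$
\kappa\mu=\frac{2v^2}{(1+2v^2)r^2},\qquad p_r=0,\qquad p_\theta=p_\phi=\tfrac12v^2\mu,
$$

and all its circular orbits have the same speed $v$. Since the Christoffel symbols converge uniformly, stellar orbits and light rays converge to those of (8.4) over bounded parameter intervals.

We can also let the visible matter move under its own equations. Work in a periodic box $\mathbb T^3\times[t_0,t_1]$, and fix a smooth initial distribution of massive particles, compactly supported in momentum. Let $T'[g]$ be the stress-energy tensor obtained by carrying this distribution along the geodesics of $g$, with a cosmological term added if desired.

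Sections 3–5 go through on this compact domain, because each phase $\theta_j$ is needed only on a small coordinate patch. They use only two properties of the matter term. It must be smooth when $g$ is smooth. It must also change by a uniformly small amount when a $C^2$ metric is given a small $C^1$ perturbation.

Both properties hold here. The momenta stay bounded, since their time derivatives grow at most linearly with them. The geodesic equations of a $C^2$ metric have locally Lipschitz coefficients, so Gronwall's inequality shows that the flows, and hence the stress tensors, depend continuously on the metric in $C^1$. We obtain the following.

*Take any smooth solution of the Einstein–Vlasov equations in a periodic box, with any $\Lambda$, a visible species, and a massive dark species of everywhere positive density. Its metric is a $C^1$ limit of solutions of (2.1) that contain no dark particles, and in which the visible particles have the same initial distribution and follow geodesics exactly.*

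## 9. Conclusion

The large-scale content of Milton's equations is the inequality $T-\frac16g\operatorname{tr}T\ge0$. Every smooth metric that satisfies it is attained on compact sets, and nothing else is attained within the class of limits in (B). This answers the question raised in [3] in two parts: turbulent torsion can act as dark matter, and it cannot act as dark energy.

The result has limits. Our torsion fields are continuous, and we do not know whether smooth solutions alone give the same macroscopic metrics. Our limits also require the metric fluctuations to be uniformly small, so we say nothing about volume averages of metrics that are far from homogeneous, such as those studied by Buchert [15].

Finally, the ability to imitate any collisionless halo is not a prediction of a particular one. By Section 7, the equations do not select a unique continuous torsion field even from flat initial data. A predictive version of the model needs an additional law, perhaps the small-scale cutoff anticipated in [3]. Any law that merely selects among solutions of (2.1) will still be subject to the bound (8.1).
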